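\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{Span}

\title[Hopf hypersurfaces of the complex quadric]
{On Hopf hypersurfaces of the complex quadric with few principal curvatures or constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Tamaru and Yao determined the Hopf hypersurfaces of the complex quadric $Q^m$ ($m\geq3$) whose principal curvatures are constant and take at most five values. We remove the constancy assumption, allow six values, and obtain an explicit local classification. We also determine the Hopf hypersurfaces of constant mean curvature when there are at most six principal curvatures, when $m\leq6$, or when a genericity condition holds. Apart from one minimal example in each even dimension, they are open parts of homogeneous hypersurfaces.
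\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Give $\CP^{m+1}$ the Fubini--Study metric of holomorphic sectional curvature $4$, and write $z\cdot w=\sum z_jw_j$ on $\C^{m+2}$. The equation $z\cdot z=0$ defines the complex quadric $Q^m=SO_{m+2}/(SO_2SO_m)$, a Hermitian symmetric space of rank two. Its geometry is governed by the complex structure $J$ and a circle bundle $\mathfrak A$ of real structures \cite{BS,BS2}.

Let $M$ be a connected smooth real hypersurface with unit normal $N$ and shape operator $S$. It is a \emph{Hopf hypersurface} if $\xi=-JN$ satisfies $S\xi=\alpha\xi$, and $\alpha$ is then its \emph{Reeb function}. In complex projective space, Cecil and Ryan \cite{CR} related Hopf hypersurfaces to tubes over complex submanifolds, and Kimura \cite{K} showed that those with constant principal curvatures are locally homogeneous. Berndt \cite{B} did the same for complex hyperbolic space. In $Q^m$, Berndt and Suh \cite{BS} treated isometric Reeb flow, and Loo \cite{Loo} treated $\mathfrak A$-principal normals.

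The work closest to ours is that of Li, Tamaru and Yao \cite{LTY} (see \cite{LTY2} for the noncompact dual). Their main theorem says that a Hopf hypersurface of $Q^m$ with at most five distinct \emph{constant} principal curvatures lies in a tube over $Q^{m-1}$ or $\CP^{m/2}$. They also settled the constant case for $m\le5$, obtained partial results for $m=6$, and showed by an example that other hypersurfaces appear without constancy. This leads to the following question.

\medskip
\noindent\textbf{Problem.} Which Hopf hypersurfaces of $Q^m$ have few principal curvatures, if these are allowed to vary? How much constancy is needed to force homogeneity?
\medskip

To state the results, split $\R^{m+2}=\R^k\oplus\R^{m+2-k}$, write $p=p'+p''$ accordingly, and put
\[
M_{k,h}=\{[p]\in Q^m:\ |p'|^2-|p''|^2=h|p|^2\}.
\]
The \emph{join} of two varieties is the union of the lines connecting them. The \emph{tube} of radius $r$ over a variety is the image of the normal vectors of length $r$ of its regular part under the exponential map, wherever this map is an immersion. We shall meet the varieties
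\begin{equation}\label{bases}
Q^{n-2}\ (n\ge3),\qquad \CP^1\times\CP^{2j-1}\subset Q^{n-2}\ (n=4j\ge8),\qquad SO_{10}/U_5\subset Q^{n-2}\ (n=16),
\end{equation}
which are described in Section \ref{s3}. All statements hold up to congruence.

\begin{theorem}\label{T1}
Let $M$ be a Hopf hypersurface of $Q^m$ ($m\ge3$) with at most six distinct principal curvatures at each point. Then either
\begin{enumerate}
\item[(1)] $M$ is an open part of some $M_{k,h}$ with $1\le k\le m$ and $0<|h|<1$,
\end{enumerate}
or $M$ is real analytic and, near each point of an open dense subset, it is a tube of radius $r\in(0,\frac\pi2)$ over one of the following:
\begin{enumerate}
\item[(2)] a totally geodesic $\CP^{m/2}$, with $m$ even;
\item[(3)] the join of the quadrics $Q^a$ and $Q^b$ of an orthogonal splitting $\R^{a+2}\oplus\R^{b+2}=\R^{m+2}$, where $a,b\ge1$;
\item[(4)] the join of a variety $Y$ from \eqref{bases} with a linear $\CP^{l-1}$ in the quadric of $\R^{2l}$, where $\R^n\oplus\R^{2l}=\R^{m+2}$ orthogonally; the value $l=0$ stands for $Y$ itself and is allowed unless $Y=Q^{n-2}$;
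\item[(5)] for odd $m$, the scroll $\bigcup_\tau\mathbb P(\Pi(\tau))$ of a nonconstant holomorphic curve of maximal isotropic subspaces of $\C^{m+2}$ with $\dot\Pi\cdot\Pi=0$;
\item[(6)] for $m=4$, the set of lines of $\CP^3$ that are tangent to a complex surface or that meet a complex curve, $Q^4$ being viewed as the Klein quadric.
\end{enumerate}
Conversely, all these hypersurfaces are Hopf and have at most six distinct principal curvatures.
\end{theorem}

Constant principal curvatures turn out to take at most six values. So Theorem \ref{T1} also answers the problem posed in \cite{LTY}.

\begin{corollary}\label{C1}
A Hopf hypersurface of $Q^m$ ($m\ge3$) with constant principal curvatures is an open part of a tube over $Q^{m-1}$, $\CP^{m/2}$, $\CP^1\times\CP^{2j-1}\subset Q^{4j-2}$ or $SO_{10}/U_5\subset Q^{14}$.
\end{corollary}

These four kinds of tubes are the homogeneous hypersurfaces of $Q^m$, by Kollross \cite{Ko} (see \cite[Theorem 6.3.1]{BS2}). We next assume only that the mean curvature $H=\tr S$ is constant.

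\begin{theorem}\label{T2}
Let $M$ be a Hopf hypersurface of $Q^m$ ($m\ge3$) with constant mean curvature. Assume one of the following:
\begin{enumerate}
\item[(a)] $M$ has at most six distinct principal curvatures at each point;
\item[(b)] $m\le6$;
\item[(c)] at some point, no principal curvature satisfies $\lambda^2=\alpha\lambda+1$.
\end{enumerate}
Then $M$ is an open part of one of the tubes in Corollary \ref{C1}, or $m=2k-2$ and $M\subset M_{k,0}$. The regular part of this $M_{k,0}$ is a minimal Hopf hypersurface whose principal curvatures are not constant.
\end{theorem}

\begin{theorem}\label{T3}
Let $m\ge3$ be odd, and let $M$ be a Hopf hypersurface of $Q^m$ on which $\tr S^2$ is constant. (This holds if the mean and scalar curvatures are constant.) Then $M$ is an open part of a tube over $Q^{m-1}$.
\end{theorem}

\begin{remark}
No completeness is assumed. Conditions (a) and (b) cover every case considered in \cite{LTY}, while (c) and Theorem \ref{T3} put no bound on the number of principal curvatures. We have not been able to decide whether Theorem \ref{T2} holds without any of (a)--(c). A counterexample would have $m\ge7$, an $\mathfrak A$-isotropic normal, and at least seven principal curvatures, among them both roots of $\lambda^2=\alpha\lambda+1$.
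\end{remark}

Cartan's formulas and austerity, the tools of \cite{LTY}, require constant principal curvatures. We use instead a Legendrian submanifold of the manifold of lines of $Q^m$. This adapts Kimura's twistor description of Hopf hypersurfaces of $\CP^n$ \cite{K2} (see also \cite{CKO}). Along each line, the principal curvatures are encoded in one homogeneous polynomial in four variables, and our hypotheses become conditions on that polynomial.

Section \ref{s2} fixes notation and Section \ref{s3} presents the examples. Section \ref{s4} develops the structure of a general Hopf hypersurface. Theorem \ref{T1} is proved in Section \ref{s5}, and the other results in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{The complex quadric and its real hypersurfaces}

The symbol $V^\perp$ and the word ``isotropic'' refer to the bilinear form $z\cdot w$. Lengths, adjoints, $\ominus$ and the word ``orthogonal'' refer to the Hermitian form $z\cdot\bar w$. A complex subspace $V$ is \emph{real} if $\bar V=V$. We put $d=m-2$.

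For a unit vector $p$ we identify $T_{[p]}Q^m$ with $\{p,\bar p\}^\perp$. Then $J$ is multiplication by $i$, and $\mathfrak A$ consists of the maps $x\mapsto e^{i\varphi}\bar x$. The covariant derivative $\bar\nabla\nu$ of a vector field with lift $\nu$ is the component of $d\nu-(dp\cdot\bar p)\nu$ in $\{p,\bar p\}^\perp$.

Let $\nu$ be the lift of $N$, so that $\xi=-i\nu$. Let $\eta$ be the $1$-form dual to $\xi$, and put $\cQ=\{p,\bar p,\nu,\bar\nu\}^\perp\subset TM$. Write $|\nu\cdot\nu|=\cos2t$ with $0\le t\le\frac\pi4$. The normal is \emph{$\mathfrak A$-principal} if $t=0$, \emph{$\mathfrak A$-isotropic} if $t=\frac\pi4$, and \emph{regular} otherwise.

\begin{lemma}[\cite{Loo}; see also {\cite[Section 2]{LTY}}]\label{Lloo}
Let $M$ be a Hopf hypersurface of $Q^m$ ($m\ge3$).
\begin{enumerate}
\item[(1)] $S\cQ\subset\cQ$.
\item[(2)] If $N$ is everywhere $\mathfrak A$-principal, then $M$ is an open part of a tube over a totally geodesic $Q^{m-1}$.
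\item[(3)] If $N$ is everywhere $\mathfrak A$-isotropic, then $\alpha$ is constant and $S$ vanishes on $\C\bar\nu$.
\end{enumerate}
\end{lemma}

\subsection{Complex submanifolds}

Let $X$ be a complex submanifold of a complex projective space, and let $[z]\in X$ with $|z|=1$. Let $\hat T_z$ be the tangent space of the cone over $X$, and call $\cN_z=\hat T_z^\perp$ the \emph{conormal space}. The normal space is $\bar\cN_z$. Near $[z]$, the submanifold is a graph
\[
\bigl[z+x+\tfrac12n_2(x)+\tfrac16n_3(x)+\cdots\bigr],\qquad x\in T_zX=\hat T_z\ominus\C z,
\]
where $n_j(x)\in\bar\cN_z$ is homogeneous of degree $j$. For $v\in\cN_z$, define symmetric forms by $B_v(x,x)=v\cdot n_2(x)$ and $C_v(x,x,x)=v\cdot n_3(x)$. Then $B$ is the second fundamental form, and its covariant derivative in the direction $x$ is $C(x,\cdot,\cdot)$. For a section $v$ we have $B_v=-dv\cdot dz$.

\begin{lemma}\label{Lpert}
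Suppose that the rank of $B_v$ and the multiplicities of its singular values are constant near a point $v$ of the conormal bundle.
\begin{enumerate}
\item[(1)] For every $x$, the form $C_v(x,\cdot,\cdot)$ vanishes on $\ker B_v$.
\item[(2)] Let $T_\sigma$ be the eigenspace of $B_v^*B_v$ for $\sigma^2>0$. There is a linear form $\psi$ on $T_zX$ such that $C_v(x,\cdot,\cdot)=\psi(x)B_v$ on $T_\sigma$. If $v$ is parallel along $x$, then $x(\log\sigma)=\operatorname{Re}\psi(x)$. If $\dim T_\sigma\ge2$, then $\psi$ vanishes on $T_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C_x=C_v(x,\cdot,\cdot)$. The derivative of a symmetric form of constant rank vanishes on its kernel, which is (1). Since the eigenvalue $\sigma^2$ does not split, the compression of $B_v^*C_x+C_x^*B_v$ to $T_\sigma$ is the scalar $x(\sigma^2)$. Applying this also to $ix$, we see that the compression of $B_v^*C_x$ is a scalar $\sigma^2\psi(x)$. This gives the first two claims of (2). The symmetry of $C_v$ gives $\psi(x)x'=\psi(x')x$ for $x,x'\in T_\sigma$, and hence the third.
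\end{proof}

\begin{theorem}[Nakagawa--Takagi \cite{NT}; see also \cite{Ta}]\label{TNT}
A connected complex submanifold with $C=0$ is, inside its linear span, an open part of the whole space, a standard quadric, a quadratic Veronese variety, a Segre variety $\CP^a\times\CP^b$, or the first canonical embedding of $G_2(\C^j)$, $SO_{10}/U_5$ or $E_6/Spin_{10}U_1$.
\end{theorem}

We call $X\subsetneq Q^m$ \emph{coisotropic} if every $\cN_z$ is isotropic. Then $z\in\cN_z\subset\hat T_z$. Expanding the equation of $Q^m$ along the graph, and differentiating $v\cdot v'=0$ for conormal fields $v,v'$, gives
\begin{equation}\label{BC}
B_z(x,x)=-x\cdot x,\qquad C_z(x,x,x)=-3\,x\cdot n_2(x),\qquad B_v(v',\cdot)=-B_{v'}(v,\cdot).
\end{equation}
In particular $\ker B_z=\cN_z\ominus\C z$, and the nonzero singular values of $B_z$ equal $1$.

\section{Examples of Hopf hypersurfaces}\label{s3}

\begin{example}\label{E1}
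Let $Rp=p'-p''$. For $[p]\in M_{k,h}$ with $|p|=1$, choose the phase of $p$ so that $\delta=Rp\cdot p\ge0$. Since $\delta=2p'\cdot p'=-2p''\cdot p''$, we have $\delta\le1-|h|$. Half the gradient of the defining function is $\nu_0=Rp-hp-\delta\bar p$, and
\[
\varrho^2:=|\nu_0|^2=1-h^2-\delta^2,\qquad \nu_0\cdot\nu_0=-2h\delta .
\]
So $M_{k,h}$ is a compact analytic hypersurface for $0<|h|<1$ (if it is not empty), and $M_{k,0}$ is regular where $\delta<1$. The sets $M_{1,h}$ with $-1<h<0$ are the tubes over $Q^{m-1}$.
\end{example}

\begin{proposition}\label{PM}
For $2\le k\le m$, the regular part of $M_{k,h}$ is a Hopf hypersurface with $\alpha=2h/\varrho$. The eigenvalues of $\varrho S$ are
\[
\begin{array}{|c|c|c|c|c|}\hline
\text{\rm value}&2h&4h(1-h^2)\varrho^{-2}-2h&h-1\pm\delta&h+1\pm\delta\\\hline
\text{\rm multiplicity}&2&1&k-2\ \text{\rm each}&m-k\ \text{\rm each}\\\hline
\end{array}
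\]
In particular $H=4h(1-h^2)\varrho^{-3}+2\bigl((m-1)h+m+2-2k\bigr)\varrho^{-1}$.
\end{proposition}

\begin{proof}
By continuity we may assume that $p',\bar p',p'',\bar p''$ are independent. Differentiating $\nu_0$ shows that $\varrho Sx$ is the part tangent to $M_{k,h}$ of $\mathcal Ax=hx+\delta\bar x-Rx$. On $\cQ=\{p',\bar p',p'',\bar p''\}^\perp$ this gives the last two columns. Modulo $p,\bar p$ we have $R\nu_0\equiv-h\nu_0-\delta\bar\nu_0$. Hence $\mathcal A$ acts as $2h$ on $i\nu_0$ and $i\bar\nu_0$, while
\[
\mathcal A\nu_0\equiv2h\nu_0+2\delta\bar\nu_0,\qquad \mathcal A\bar\nu_0\equiv2h\bar\nu_0+2\delta\nu_0 .
\]
The trace on the real span of $\nu_0,\bar\nu_0$ is $4h$, and the normal direction contributes $2h-4h\delta^2/\varrho^2$ to it. The difference is the remaining eigenvalue.
\end{proof}

\begin{example}\label{E2}
Let $Y$ be $\CP^1\times\CP^b$, $G_2(\C^5)$ or $SO_{10}/U_5$, embedded as the highest weight orbit in the projective space of $\C^2\otimes\C^{b+1}$, $\Lambda^2\C^5$ or $\C^{16}$. The isotropy group is transitive on the unit normal vectors, and the lowest weight vector is one of them. Therefore
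\begin{equation}\label{normalY}
[n]\in Y\quad\text{for every unit normal vector } n \text{ of } Y.
\end{equation}
Give $\C^2\otimes\C^{2j}$ the real structure obtained as the product of two quaternionic structures, and give $\C^{16}$ the real structure invariant under $Spin_9$. This yields the last two varieties of \eqref{bases}. They are the complex singular orbits of the cohomogeneity one actions of $Sp_jSp_1$ on $Q^{4j-2}$ and of $Spin_9$ on $Q^{14}$ \cite{Ko}. By \eqref{normalY} they are coisotropic. For $|v|=1$, the form $B_v$ has the same singular values $0$ and $1$ as $B_z$.
\end{example}

\begin{example}\label{E3}
The cone over a join in Theorem \ref{T1} is the orthogonal product of the cones over its factors. In case (3), $\cN_z$ is spanned by the two components of $z$. So $X$ is a coisotropic hypersurface of $Q^m$, and $B_v$ has at most two distinct singular values on $\hat T_z\ominus\cN_z$. In case (4), $\cN_z$ is the sum of $\C^l$ and the conormal space of $Y$. So $X$ is coisotropic, and the nonzero singular values of $B_v$ are all equal. In case (5), at a general point, $\hat T_z=\Pi^\perp$, $\cN_z=\Pi$, and $B_v$ has rank at most one.
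\end{example}

\section{Regular normals, Legendrian submanifolds and focal varieties}\label{s4}

\subsection{Hopf hypersurfaces whose normal is somewhere regular}

\begin{proposition}\label{Preg}
Let $M$ be a Hopf hypersurface of $Q^m$ ($m\ge3$) whose normal is regular at some point. Then $\alpha$ is not constant, and $M$ is an open part of some $M_{k,h}$ with $2\le k\le m$ and $0<|h|<1$.
\end{proposition}

\begin{proof}
\emph{Step 1: structure equations.} In this proof, $a=\cos t$, $b=\sin t$, $c=\cos2t$ and $s=\sin2t$. Near a point with regular normal, choose the phase so that
\[
p=(x_1+ix_2)/\sqrt2,\qquad \nu=ay_1+iby_2,
\]
with $x_1,x_2,y_1,y_2$ real and orthonormal. Let $E$ be their orthogonal complement in $\R^{m+2}$. Put
\[
\rho=dx_1\cdot x_2,\quad \sigma=dy_1\cdot y_2,\quad \omega_{ij}=dx_i\cdot y_j,\quad
\beta_i=(dx_i)_E,\quad \gamma_1=a(dy_1)_E,\quad \gamma_2=b(dy_2)_E .
\]
Wedge products of vector valued forms include the dot product. Since $\nu$ is normal, $a\omega_{11}+b\omega_{22}=0$, and we may write
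\[
\omega_{11}=b\zeta,\quad \omega_{22}=-a\zeta,\quad \omega_{12}=b\vartheta+a\chi,\quad \omega_{21}=-a\vartheta+b\chi .
\]
With the unit vectors $\xi_1=by_1-iay_2$ and $\xi_2=ay_2+iby_1$ we get
\begin{align*}
\sqrt2\,dp&\equiv\vartheta\,\xi+\zeta\,\xi_1+\chi\,\xi_2+\beta_1+i\beta_2 \pmod p,\\
\bar\nabla\nu&=(s\sigma-\rho)\,\xi-dt\,\xi_1+c\sigma\,\xi_2+\gamma_1+i\gamma_2 .
\end{align*}
Put $\kappa=\alpha/\sqrt2$. The Hopf condition and Lemma \ref{Lloo}(1) give
\begin{equation}\label{shape}
\begin{gathered}
\rho=\kappa\vartheta+s\sigma,\qquad -dt=u_1\zeta+u_3\chi,\qquad c\sigma=u_3\zeta+u_2\chi,\\
\gamma_1=U_1\beta_1+U_3\beta_2,\qquad \gamma_2=U_3^{\top}\beta_1+U_2\beta_2,
\end{gathered}
\end{equation}
with functions $u_j$ and endomorphisms $U_j$ of $E$, where $U_1$ and $U_2$ are symmetric. Put $u=u_1+u_2$ and $\Delta=u_1u_2-u_3^2$. The rule $d(de\cdot e')=-de\wedge de'$ yields
\begin{equation}\label{struct}
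\begin{aligned}
d\rho&=-\zeta\wedge\chi-\beta_1\wedge\beta_2,\\
d\sigma&=c\,\zeta\wedge\vartheta-s\,\zeta\wedge\chi-\tfrac2s\,\gamma_1\wedge\gamma_2,\\
d\vartheta&=-u\,\zeta\wedge\chi-\beta_1\wedge\gamma_2-\gamma_1\wedge\beta_2,\\
d\zeta&=\vartheta\wedge(\kappa\chi+c\sigma)+2s\,\sigma\wedge\chi-\tfrac2s\,\beta_1\wedge\gamma_1,\\
d\chi&=\vartheta\wedge(dt-\kappa\zeta)+2s\,\zeta\wedge\sigma-\tfrac{1+c}s\,\beta_1\wedge\gamma_2+\tfrac{1-c}s\,\gamma_1\wedge\beta_2 .
\end{aligned}
\end{equation}
Let $\kappa'$ be the derivative of $\kappa$ along the field $\xi/\sqrt2$, on which $\vartheta=1$. Differentiating $\rho=\kappa\vartheta+s\sigma$ gives
\begin{equation}\label{dk}
d\kappa=\kappa'\vartheta-sc\,\zeta,\qquad c^2=\kappa u+2\Delta,\qquad
\beta_1\wedge\beta_2=2\gamma_1\wedge\gamma_2-\kappa\,d\vartheta\ \text{ on }\cQ .
\end{equation}
So $\alpha$ is not constant on any open set of regular points. Also $u\ne0$, since $u=0$ would give $\Delta\le0$.

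\emph{Step 2: $\kappa'=0$.} Put $\Omega=-d\vartheta/u$ on $\cQ$. Evaluating $d(d\kappa)=0$ on $(\xi_1,\xi_2)$ and on $\cQ$ gives
\begin{equation}\label{ddk}
\kappa'u=-2c^2u_3,\qquad s\,d\zeta=2cu_3\,\Omega\ \text{ on }\cQ .
\end{equation}
Suppose that $u_3\ne0$. Differentiating the second and third equations of \eqref{shape} gives $s\,d\chi=-2cu_1\Omega$ and $s\,d\sigma=-2\Delta\Omega$ on $\cQ$. By \eqref{struct} and \eqref{dk}, we then have on $\cQ$
\begin{gather*}
\beta_1\wedge\beta_2=c^2\Omega,\qquad \beta_1\wedge\gamma_1=-cu_3\Omega,\qquad \gamma_1\wedge\gamma_2=\Delta\Omega,\\
\gamma_1\wedge\beta_2+\beta_1\wedge\gamma_2=u\,\Omega,\qquad \gamma_1\wedge\beta_2-\beta_1\wedge\gamma_2=c(u_2-u_1)\Omega .
\end{gather*}
Since $E\neq0$, the $U_j$ are therefore scalars satisfying
\[
U_3=-u_3/c,\quad U_1+U_2=u/c^2,\quad U_1-U_2=(u_2-u_1)/c,\quad U_1U_2-U_3^2=\Delta/c^2 .
\]
Substituting the first three equations into the last gives $u^2=c^2u^2$, which is false. So $u_3=0$, and \eqref{ddk} gives $\kappa'=0$ and $U_3=0$. Now take two Lie derivatives of $d\kappa=-sc\,\zeta$ along $\xi/\sqrt2$. By \eqref{struct},
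\begin{equation}\label{lie}
\kappa\chi+c\sigma=0,\qquad \kappa\,dt=(\kappa^2+c^2)\zeta .
\end{equation}
In particular $\kappa\ne0$.

\emph{Step 3: the splitting.} Consider
\[
K=\kappa\,x_1\wedge x_2+b\,x_1\wedge y_2+a\,y_1\wedge x_2,\qquad
K^*=\kappa\,y_1\wedge y_2-a\,x_1\wedge y_2-b\,y_1\wedge x_2 .
\]
By \eqref{shape}, \eqref{dk} and \eqref{lie}, the component of $dK$ in $\Lambda^2\Span\{x_i,y_i\}$ is $-\frac c\kappa\,\zeta\,(sK+K^*)$.

The coefficient matrix $\mathsf K=\left(\begin{smallmatrix}\kappa&b\\a&0\end{smallmatrix}\right)$ of $K$ has distinct singular values, and $K^*$ corresponds to its cofactor matrix. So there are smooth rotated frames
\[
e_i=\cos\varphi_i\,x_i-\sin\varphi_i\,y_i,\qquad f_i=\sin\varphi_i\,x_i+\cos\varphi_i\,y_i
\]
in which $K=\lambda e_1\wedge e_2+\mu f_1\wedge f_2$ and $K^*=\mu e_1\wedge e_2+\lambda f_1\wedge f_2$, with $\lambda^2\ne\mu^2$. Thus $dK$ has no components $e_i\wedge f_j$. As $\lambda^2\ne\mu^2$, this forces
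\begin{equation}\label{ef}
de_i\cdot f_j=0\qquad(i,j=1,2).
\end{equation}
The off-diagonal entries of $\mathsf K\mathsf K^\top$ and $\mathsf K^\top\mathsf K$ show that
\begin{equation}\label{angles}
(\mu^2-\lambda^2)(\sin2\varphi_1,\sin2\varphi_2)=2\kappa\,(a,b).
\end{equation}

Since $U_3=0$, there are symmetric endomorphisms $\Pi_i$ of $E$ with
\[
\cos\varphi_i\,(de_i)_E=\Pi_i\beta_i,\qquad \sin\varphi_i\,(df_i)_E=(I-\Pi_i)\beta_i .
\]
Differentiating \eqref{ef} gives $\Pi_1(I-\Pi_2)=\Pi_2(I-\Pi_1)=0$. Hence $\Pi_1=\Pi_2$ is an orthogonal projection $\Pi$.

If $f$ is a section of $\ker\Pi$, then $f\cdot de_i=0$, and so $\Pi\,df\wedge\Pi\beta_i=0$ for $i=1,2$. By Cartan's lemma, the components of $\Pi\,df$ are combinations of those of $\beta_1$, and also of those of $\beta_2$. So they vanish. It follows that $\Span\{e_1,e_2\}\oplus\Pi E$ is a constant subspace $\R^k$, with $2\le k\le m$.

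For this subspace, $2|p'|^2=\cos^2\varphi_1+\cos^2\varphi_2$. By \eqref{ef} we have $\omega_{ii}=d\varphi_i$, so \eqref{angles} and $a\omega_{11}+b\omega_{22}=0$ show that $|p'|^2$ is constant. Thus $M$ lies locally in the regular part of some $M_{k,h}$, and $h\ne0$ because $\alpha\ne0$.

\emph{Step 4: continuation.} By analyticity, each connected open set of regular points lies in a single compact model $M_{k,h}$. Fix one such model $M_0$, and let $O$ be the interior in $M$ of the set of points lying in $M_0$. Let $x\in\partial O$. Then $M$ and $M_0$ have contact of infinite order at $x$. If the normal at $x$ is regular, analyticity gives $x\in O$.

Otherwise one of the smooth sections $\nu\cdot\nu$ and $\nu\wedge\bar\nu$, of norms $\cos2t$ and $\sin2t$, vanishes at $x$. On a dense subset of $O$, \eqref{lie} gives $|dt|\ge|\alpha|\ge2|h|$. So that section has nonzero derivative at $x$. Near $x$, the nonregular points therefore lie in a smooth hypersurface of $M$ through $x$. Each side of this hypersurface lies in a compact analytic model. That model has contact of infinite order with $M_0$ at $x$, so it agrees with $M_0$ near $x$. Again $x\in O$. Hence $O=M$.
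\end{proof}

By Proposition \ref{Preg} and Lemma \ref{Lloo}(2), a Hopf hypersurface either lies in some $M_{k,h}$ with $h\neq0$, or has an everywhere $\mathfrak A$-isotropic normal.

\subsection{Hopf hypersurfaces with $\mathfrak A$-isotropic normal}\label{s42}

The isotropic $2$-planes $W\subset\C^{m+2}$ form a complex contact manifold $Z$ of dimension $2d+1$. Its contact form is $dz\cdot w$, where $(z,w)$ is a frame of $W$. Put $E=(W+\bar W)^\perp$.

Let $L\subset Z$ be a complex Legendrian submanifold, so $\dim L=d$, and let $T=T_WL$. For $y\in W$ let $D_y\colon T\to E$ be the $E$-component of $dy$. It is linear in $y$. For a unitary frame $(z,w)$, the map $(D_z,D_w)$ embeds $T$ as a Lagrangian subspace of $E\oplus E$, that is,
\[
D_zx\cdot D_wx'=D_wx\cdot D_zx' .
\]
We give $T$ the induced metric. Such a subspace has the form $\{(e,Be+e')\}$, where $e\in D_zT$, $e'\in(D_zT)^\perp$, and $B$ is a symmetric form on $D_zT$. By Takagi's factorization of $B$, there are unitary bases $x_j$ of $T$ and $e_j$ of $E$, and \emph{angles} $\theta_j\in[0,\frac\pi2]$, with
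\begin{equation}\label{CS}
D_zx_j=\cos\theta_j\,e_j,\qquad D_wx_j=\sin\theta_j\,\bar e_j .
\end{equation}

Let $\mathcal F$ be the $(2m-1)$-manifold of unitary frames of the planes $W\in L$, modulo $(z,w)\sim(e^{i\varphi}z,e^{-i\varphi}w)$. For $0<r<\frac\pi2$ define $\Phi_r\colon\mathcal F\to Q^m$ by $\Phi_r=[p]$, where
\begin{equation}\label{pnu}
p=\cos r\,z+\sin r\,\bar w,\qquad \nu=\sin r\,z-\cos r\,\bar w .
\end{equation}

\begin{proposition}\label{PL}
The map $\Phi_r$ is an immersion exactly where $\cos(r+\theta_j)\ne0$ for all $j$. There it is a Hopf hypersurface with $\mathfrak A$-isotropic normal $\nu$. Its principal curvatures are
\begin{equation}\label{pc}
\alpha=2\cot2r,\quad 0,\quad 0,\quad -\tan(r-\theta_j),\quad -\tan(r+\theta_j)\qquad(1\le j\le d).
\end{equation}
Every Hopf hypersurface with $\mathfrak A$-isotropic normal arises locally in this way. In particular it is real analytic.
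\end{proposition}

\begin{proof}
We compute $dp$ modulo $ip$, and $\bar\nabla\nu$, along a basis of $T\mathcal F$.
\begin{itemize}
\item If $(dz,dw)=(iz,iw)$, then $dp\equiv\sin2r\,i\nu$ and $\bar\nabla\nu=-2\cos2r\,i\nu$.
\item If $(dz,dw)=(\lambda w,-\bar\lambda z)$, then $dp=-\lambda\bar\nu$ and $\bar\nabla\nu=0$.
\item Along the horizontal lift of $x_j$, we have $dp=\cos(r-\theta_j)e_j$ and $\bar\nabla\nu=\sin(r-\theta_j)e_j$.
\item Along the horizontal lift of $ix_j$, we have $dp=\cos(r+\theta_j)ie_j$ and $\bar\nabla\nu=\sin(r+\theta_j)ie_j$.
\end{itemize}
This proves the first assertions.

Conversely, let $M$ be given. Write $\alpha=2\cot2r$, and define $z,w$ by \eqref{pnu}. They form a unitary frame of an isotropic plane $W$, with $E=\cQ$, and
\begin{equation}\label{contact}
dz\cdot w=i\cos2r\,\eta-\tfrac i2\sin2r\;\eta\circ S=0 .
\end{equation}
The $E$-components of $dz$ and $d\bar w$ vanish on $\R\xi\oplus\C\bar\nu$. On $\cQ$ they equal $\cos r-\sin r\,S$ and $\sin r+\cos r\,S$, which have no common kernel. So $W\colon M\to Z$ has constant real rank $2d$, and its local image $L$ is tangent to the contact distribution. The complex span of $T_WL$ is then isotropic for the symplectic form, so it has complex dimension at most $d$. Hence $L$ is a complex Legendrian submanifold, and $M$ is locally $\Phi_r(\mathcal F)$.
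\end{proof}

Define a linear map $\Lambda\colon\operatorname{End}W\to\operatorname{End}T$ by $\Lambda(y_1y_2^*)=D_{y_2}^*D_{y_1}$, and put
\[
P(A)=\det\Lambda(A),\qquad A\in\operatorname{End}W .
\]
This is a homogeneous polynomial of degree $d$, and $\Lambda(I)=I$. The operators $u=zz^*-ww^*$ form a sphere $S^2$ in the space of traceless Hermitian operators. By \eqref{CS}, $\Lambda(u)$ has the eigenvalues $\cos2\theta_j$. From now on $c=\cos2r$. Then \eqref{pc} gives
\begin{equation}\label{PH}
P(tI+u)=\prod_j(t+\cos2\theta_j),\qquad H=\alpha-2\sin2r\,\tr\bigl(c+\Lambda(u)\bigr)^{-1}.
\end{equation}

Call a point of $M$ \emph{general} if the multiplicities of the angles, including those of $0$ and $\frac\pi2$, are constant near it. Such points form an open dense set. Near a general point, both $D_z$ and $D_w$ have the generic corank $s$ of the pencil $D_y$. Let $g$ be the number of distinct angles in $(0,\frac\pi2)$, and put $\mu=d-2s$. By \eqref{PH},
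\begin{equation}\label{factor}
P(A)=(\det A)^sP_1(A),\qquad \deg P_1=\mu,
\end{equation}
and the square-free part of $P_1$ has degree $g$.

Near a general point, the holomorphic map $(W,[z])\mapsto[z]$ has constant rank. Its image is a complex submanifold $X$ with $\hat T_z=W\oplus D_zT$ and $\dim\cN_z=s+2$. Since $dz\cdot w=0$, the vectors $\bar w$ are unit normals of $X$ in $Q^m$. By dimension, they fill an open subset of the unit normal bundle. So $X$ is coisotropic, and $M$ is locally the tube of radius $r$ over $X$.

For $v\in W$ we have $w\in\ker B_v$ and $B_v(D_zx,D_zx')=-D_vx\cdot D_zx'$. Write $T$ as a graph for the pair $(D_z,D_v)$, as before \eqref{CS}. This shows that, for $v\notin\C z$,
\begin{equation}\label{PB}
P(\lambda zz^*-vv^*)=\text{const}\cdot\det\bigl(\lambda-B_v^*B_v\bigr)\big|_{D_zT},
\end{equation}
with a nonzero constant. In particular, the singular values of $B_w$ on $D_zT$ are the numbers $\tan\theta_j$ with $\theta_j<\frac\pi2$.

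The next lemma uses the classical comparison of opposite normals of a focal submanifold (cf.\ \cite{K}).

\begin{lemma}\label{Lconst}
If an angle $\theta\in(0,\frac\pi2)$ is constant near a general point, then $\theta=\frac\pi4$.
\end{lemma}

\begin{proof}
Put $r_0=\frac\pi2-\theta$. By the computation in Proposition \ref{PL}, $\Phi_{r_0}$ has constant rank, and its image $F$ has codimension at least two. The pair $(p,\nu)$ is an immersion, so it covers an open subset of the unit normal bundle of $F$. For these normals, $J\nu$ is tangent to $F$ and
\[
S_\nu J\nu=2\cot2r_0\,J\nu .
\]
At a fixed point of $F$, this identity extends analytically to the whole unit normal sphere, which is connected. Its left side is even in $\nu$ and its right side is odd. Hence $\cot2r_0=0$.
\end{proof}

The last lemma is a complex counterpart of the description of the cyclides of Dupin \cite{P}.

\begin{lemma}\label{Lprod}
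Let $(z,w)$ be a local unitary frame on $L$ such that $[z]$ is holomorphic, and put $\omega=dz\cdot\bar w$.
\begin{enumerate}
\item[(1)] If $\omega=0$, then $D_zT$ and $D_wT$ are real, orthogonal and complementary in $E$.
\item[(2)] Suppose that $D_zT$ is real of constant dimension $a$, and put $b=d-a$. If $b\ge2$ or $\omega=0$, then $[z]$ and $[w]$ lie in the quadrics $Q^a$ and $Q^b$ of a fixed orthogonal splitting of $\R^{m+2}$, and $L$ is open in $Q^a\times Q^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The equation $0=d\omega=-dz\wedge d\bar w$ says that $D_zT$ and $D_wT$ are orthogonal. Since $T$ embeds in their product, they are complementary and $T$ is that product. The Lagrangian condition now gives $D_zT\cdot D_wT=0$, so both spaces are real.

(2) Take real orthonormal frames $e_i$ of $D_zT$ and $f_j$ of $E\ominus D_zT$. The forms $\beta_i=dz\cdot e_i$ and $\gamma_j=dw\cdot f_j$ are a basis of the $(1,0)$-forms, and $\omega$ has type $(1,0)$. Differentiating $dz\cdot f_j=0$ gives
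\[
\omega\wedge\gamma_j=\sum_i\beta_i\wedge(e_i\cdot df_j).
\]
So the real forms $e_i\cdot df_j$ have no $(0,1)$-part, and hence vanish. Then $\omega\wedge\gamma_j=0$ for all $j$, which gives $\omega=0$ if $b\ge2$. By (1), $dw\cdot e_i=0$. Therefore $\Span\{z,\bar z,e_i\}$ and $\Span\{w,\bar w,f_j\}$ are constant.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

Let $M$ have $\mathfrak A$-isotropic normal. We work near a general point, and shrink the neighborhood whenever a rank must be constant.

The $g$ angles in $(0,\frac\pi2)$ give $2g$ distinct principal curvatures in \eqref{pc}. None of these vanishes on an open set. Indeed, $\theta\equiv r$ would force $\theta=r=\frac\pi4$ by Lemma \ref{Lconst}, and then $\Phi_r$ is not an immersion. If $s>0$, there are two further principal curvatures, $\cot r$ and $-\tan r$. Counting also the value $0$, we find that at most six principal curvatures leave only the possibilities
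\begin{equation}\label{cases}
g\le1,\qquad\text{or}\qquad g=2\ \text{ and }\ s=0 .
\end{equation}

\subsection{At most one angle in $(0,\frac\pi2)$}

\begin{proposition}\label{Pone}
If $g\le1$, then $X$ is an open part of a variety of type (2), (4) or (5).
\end{proposition}

\begin{proof}
If $\mu=0$, then $B=0$ by \eqref{PB}. So $X$ is linear, of dimension $d+1-s=m/2$.

Let $\mu>0$. Then $P_1=\ell^\mu$ for a linear form $\ell$. By \eqref{PB}, the form $B_v$ has the single nonzero singular value $(\ell(vv^*)/\ell(zz^*))^{1/2}$, of multiplicity $\mu$, for $v$ in an open subset of $\cN_z$. The identity $\mu B_vB_v^*B_v=\|B_v\|^2B_v$ extends analytically to all of $\cN_z$. Hence
\begin{equation}\label{trip}
\text{each $B_v$ is either zero, or of rank $\mu$ with equal nonzero singular values.}
\end{equation}

If $\mu=1$, all $B_v$ are proportional to $B_z$. So the Gauss map $z\mapsto\cN_z$ has rank one, and its fibers are open in the spaces $\mathbb P(\cN_z)$. Here $\dim\cN_z=(m+1)/2$. The resulting curve $\Pi=\cN_z$ satisfies $\dot\Pi\subset\hat T_z=\Pi^\perp$. This is type (5).

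From now on let $\mu\ge2$.

\emph{Step 1: the vertex.} Put $U=\{v\in\cN_z:B_v=0\}$. For $v\notin U$, Lemma \ref{Lpert} gives
\begin{equation}\label{cubic}
C_v(x,x,x)=3\psi_v(x)B_v(x,x),
\end{equation}
where the linear form $\psi_v$ vanishes on $T_zX\ominus\ker B_v$.

If $U$ has codimension at least two in $\cN_z$, then $\psi_v$ is holomorphic off $U$ and homogeneous of degree zero. By Hartogs' theorem it is independent of $v$, and so $C_v=0$ for $v\in U$.

If $U$ has codimension one and $v$ is a section of $U$, then $C_v(x,\cdot,\cdot)=-B_{\nabla^\perp_xv}$ is a multiple of $B_z$. Since $C_v$ is symmetric and $B_z$ has rank at least two, again $C_v=0$.

In both cases $U$ is parallel in the conormal bundle. As $B$ vanishes on $U$, it is a constant isotropic subspace of $\C^{m+2}$. Moreover $U\subset\hat T_z\subset U^\perp$. So $X$ is open in the join of $\mathbb P(U)$ with a coisotropic submanifold $Y$ of the quadric of the real subspace $V=(U+\bar U)^\perp$. This $Y$ again satisfies \eqref{trip}, and for $Y\subset\mathbb P(V)$ the map $v\mapsto B_v$ is injective.

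\emph{Step 2: the base is parallel.} If $Y$ is a hypersurface of $\mathbb P(V)$, it is open in the quadric, and we are done. Otherwise \eqref{cubic} holds for $Y$ with a single form $\psi$.

Suppose that $x\in T_zY$ lies in the kernel of every $B_v$. By \eqref{BC}, $x\in\cN_z$, and $\ker B_z\subset\ker B_x$. So $B_{x-\lambda z}$ has rank less than $\mu$ for some $\lambda$. By \eqref{trip} and injectivity, $x=\lambda z$, and hence $x=0$. The spaces $T_zY\ominus\ker B_v$ therefore span $T_zY$. Thus $\psi=0$ and $C=0$.

Now apply Theorem \ref{TNT}. The submanifold $Y$ is full, of codimension at least two, and all $B_v$ with $v\ne0$ have the same rank. The forms $B_v$ in that theorem are as follows.
\begin{itemize}
\item For the Veronese variety, they are all the quadratic forms.
\item For the Segre variety, they are all the pairings $\C^a\times\C^b\to\C$.
\item For $G_2(\C^j)$, they are parametrized by the skew forms on $\C^{j-2}$.
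\item For $E_6/Spin_{10}U_1$, they have rank $8$ or $16$, according as $v\in\C^{10}$ is null or not.
\end{itemize}
Hence $Y$ is open in $\CP^1\times\CP^b$ ($b\ge2$), $G_2(\C^5)$ or $SO_{10}/U_5$. We replace $Y$ by this compact variety.

\emph{Step 3: the position of the base.} The vector $\bar z$ is normal to $Y$, so $[\bar z]\in Y$ by \eqref{normalY}. Thus complex conjugation $\varsigma$ of $V$ induces an antiholomorphic isometric involution of $Y$. It has no fixed point, since the quadric has no real point. This involution determines $\varsigma$ up to a unit scalar, which can be absorbed by a unitary change of basis.

For $G_2(\C^5)$, the involution comes from an antiunitary map of $\C^5$ with square $\pm1$. As $5$ is odd, the square is $1$, and there are fixed points. So this case does not occur.

For $\CP^1\times\CP^b$, we have $\varsigma=\varsigma_1\otimes\varsigma_2$ with $\varsigma_1^2=\varsigma_2^2=\pm1$. The absence of fixed points forces the sign $-1$. So $b=2j-1$, and $Y$ is as in Example \ref{E2}.

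Finally, view $SO_{10}/U_5$ as the space of positively oriented orthogonal complex structures $\mathsf J$ on $\R^{10}$. The involution is $\mathsf J\mapsto-\mathsf g\mathsf J\mathsf g^{-1}$, with $\mathsf g\in O_{10}$, $\det\mathsf g=-1$ and $\mathsf g^2=\pm1$. The determinant excludes $\mathsf g^2=-1$. So, up to sign, $\mathsf g$ has signature $(9,1)$, $(7,3)$ or $(5,5)$. In the last case $\mathsf g$ anticommutes with some $\mathsf J$, which is a fixed point. In the second case $\varsigma$ would be a real structure on a half-spin representation of $Spin(7,3)$, whereas that representation is quaternionic. In the first case $\varsigma$ commutes with $Spin_9$, and $Y$ is as in Example \ref{E2}.
\end{proof}

\subsection{Two angles in $(0,\frac\pi2)$}

\begin{proposition}\label{Ptwo}
If $g=2$, $s=0$ and $m\ge5$, then $X$ is an open part of a join of type (3).
\end{proposition}

\begin{proof}
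Here $T_zX=\C w\oplus E$ and $\cN_z=W$. The endomorphism $G=D_wD_z^{-1}$ of $E$ is symmetric, and $B_{w+\lambda z}=-(G+\lambda)$ on $E$. The operators $(D_z^{-1})^*\Lambda(A)D_z^{-1}$, with $A$ Hermitian, form the real span $\mathcal H$ of $I$, $\operatorname{Re}G$, $\operatorname{Im}G$ and $G^*G$. Their characteristic polynomials are multiples of $P(\lambda zz^*-A)$. By \eqref{factor}, each of them has at most two eigenvalues, and $G^*G$ has exactly two. Let $\mathcal H_0$ be the space of their traceless parts.

\emph{We claim that $\dim\mathcal H_0=1$.} Suppose not. The multiplicity of the positive eigenvalue is constant on the connected set $\mathcal H_0\setminus\{0\}$. So it equals that of the negative eigenvalue, namely $d/2\ge2$. Hence every element of $\mathcal H_0$ has scalar square.

Let $\Gamma_1\in\mathcal H_0$ be the involution proportional to the traceless part of $G^*G$, and let $E_\pm$ be its eigenspaces. Choose $\lambda_0$ so that the traceless part of $\bar\lambda_0G+\lambda_0G^*$ is independent of $\Gamma_1$. In the plane spanned by the two, take an involution $\Gamma_2$ that anticommutes with $\Gamma_1$. As $\lambda$ runs through small real multiples of $\lambda_0$, one eigenspace of $(G+\lambda)^*(G+\lambda)$ is $(I+\varepsilon\Gamma_2)E_+$, where $\varepsilon$ runs through an interval.

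By \eqref{BC}, $C_z$ vanishes on $E$, so $C_{w+\lambda z}=C_w$ on $E$. Lemma \ref{Lpert} shows that $C_w$ vanishes on each space $(I+\varepsilon\Gamma_2)E_+$. Expanding in $\varepsilon$ gives
\[
C_w(x,x,\Gamma_2x)=C_w(x,\Gamma_2x,\Gamma_2x)=0\qquad(x\in E_+).
\]
Since $\Gamma_2E_+=E_-$, the forms $\psi$ that Lemma \ref{Lpert} attaches to $E_+$ and $E_-$ both vanish on all of $E$.

The line $\C w$ is parallel in the conormal bundle along $E$. Hence each singular value $\sigma$ of $G$, viewed as a function on $X$, is constant along $E$. With $\omega=dz\cdot\bar w$, this means that $d\sigma=\bar k\omega+k\bar\omega$ for some function $k$. For $x\in E$ we have $d\omega(x,ix)=2i\,x\cdot\overline{Gx}$. So $d(d\sigma)=0$ shows that $kG$ is Hermitian. If $k\ne0$, then $\mathcal H$ is commutative, which is false. Thus both singular values are constant. By Lemma \ref{Lconst} both equal $1$, a contradiction. The claim follows.

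By the claim, $G$ has two eigenvalues, with real orthogonal eigenspaces. Since $d\ge3$, one eigenvalue $\lambda$ has multiplicity $b\ge2$. Put $y=w-\lambda z$. Then $D_yT$ is the other eigenspace, so it is real. The line $\C y$ is a root of constant multiplicity of $\det D_y$, so it depends holomorphically on $W$. Lemma \ref{Lprod}(2) completes the proof.
\end{proof}

\noindent\textbf{Completion of the proof of Theorem \ref{T1}.}
If the normal is not everywhere $\mathfrak A$-isotropic, Proposition \ref{Preg} and Lemma \ref{Lloo}(2) give case (1). Otherwise \eqref{cases} and Propositions \ref{Pone} and \ref{Ptwo} give cases (2)--(5), unless $g=2$, $s=0$ and $m=4$.

Under the Klein correspondence, a line of $Q^4$ is the pencil of lines of $\CP^3$ that pass through a point and lie in a plane. So $Z$ is the contact manifold $\mathbb P(T^*\CP^3)$. Near a general point, a Legendrian surface in it is the conormal bundle of its projection to $\CP^3$. A projection that is a surface or a curve gives case (6), and a point gives case (2).

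For the converse, case (1) is Proposition \ref{PM}, together with the tubes over $Q^{m-1}$, which have three principal curvatures. In case (6), Proposition \ref{PL} applies directly, with $d=2$. In cases (2)--(5), $X$ is coisotropic. So its tubes have $\mathfrak A$-isotropic normal and satisfy $dz\cdot w=0$. By the first equality in \eqref{contact} they are Hopf. Example \ref{E3} and \eqref{PB} show that \eqref{cases} holds, and \eqref{pc} then gives at most six principal curvatures. \qed

\section{Proofs of Corollary \ref{C1} and Theorems \ref{T2} and \ref{T3}}\label{s6}

Suppose first that the normal is regular somewhere. By Proposition \ref{Preg}, $M$ lies in $M_{k,h}$ with $h\ne0$, and $\varrho=2h/\alpha$ is not constant. By Proposition \ref{PM}, $H$ and $\tr S^2$ are Laurent polynomials in $\varrho$ with poles of orders $3$ and $6$. So neither is constant. An $\mathfrak A$-principal normal gives a tube over $Q^{m-1}$.

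In all three proofs we may therefore assume that the normal is $\mathfrak A$-isotropic. Then $M$ is analytic, and it suffices to identify one open piece of it.

\begin{proof}[Proof of Corollary \ref{C1}]
By Lemma \ref{Lconst}, every angle is $0$, $\frac\pi4$ or $\frac\pi2$. So $g\le1$ and $P_1(A)=(\frac12\tr A)^\mu$. If $\mu=0$, then $X$ is open in $\CP^{m/2}$. If $\mu>0$, then \eqref{PB} shows that $B_v$ has the singular value $|v|$. So $v\mapsto B_v$ is injective on $\cN_z$, which has dimension at least two. In the proof of Proposition \ref{Pone} this excludes $\mu=1$, a nonzero vertex $U$, and a quadric as base. The two varieties of Example \ref{E2} remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{PH}, there is a constant $\kappa$ such that
\begin{equation}\label{cmc}
\tr\bigl(c+\Lambda(u)\bigr)^{-1}=\kappa
\end{equation}
on an open subset of $\mathcal F$. The roots of $\lambda^2=\alpha\lambda+1$ are $\cot r$ and $-\tan r$, so (c) gives $s=0$ near some point. Condition (a) gives \eqref{cases}. Condition (b) gives $s=0$ or $\mu\le2$. So three cases have to be considered.

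\emph{Case 1: $s=0$.} Fix $W$. The binary form $f(y)=\det D_y$ is not zero. The rational identity \eqref{cmc} extends to the complexification $\{\tr u=0,\ \det u=-1\}$ of $S^2$. For any unitary frame with $f(z)f(w)\ne0$, apply it to
\[
u=zz^*-ww^*+\lambda\,zw^*,\qquad\lambda\to\infty .
\]
The left side of \eqref{cmc} is then $\lambda^{-1}\tr(D_w^*D_z)^{-1}+O(\lambda^{-2})$. So $\kappa=0$ and $\tr(D_w^*D_z)^{-1}=0$. Inserting $I=D_z^*D_z+D_w^*D_w$ into this trace gives
\[
0=\tr(D_z^{-1}D_w)+\overline{\tr(D_w^{-1}D_z)}
=\frac{\partial_wf(z)}{f(z)}+\overline{\left(\frac{\partial_zf(w)}{f(w)}\right)} .
\]
When $[z]$ tends to a root of $f$, the first term blows up, and so must the second. Hence the line orthogonal to a root of $f$ is again a root.

On an open subset of $L$ the roots are holomorphic. So there is a unitary frame $(z,w)$ consisting of roots, with both $[z]$ and $[w]$ holomorphic. Then $\omega=dz\cdot\bar w$ and $\bar\omega=-dw\cdot\bar z$ both have type $(1,0)$, so $\omega=0$. By Lemma \ref{Lprod}, $L$ is open in $Q^a\times Q^b$. Here $a,b\ge1$, because $D_z$ and $D_w$ are singular.

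Now $\Lambda(u)$ has the eigenvalues $\pm z^*uz$, with multiplicities $a$ and $b$. So \eqref{cmc} reads
\[
\frac a{c+z^*uz}+\frac b{c-z^*uz}=0 ,
\]
which forces $a=b$ and $c=0$. Put $k=a+2$, so that $m=2k-2$. The reflection $R$ of Example \ref{E1} preserves $W$ and has trace zero on it. With $r=\frac\pi4$, \eqref{pnu} gives $Rp\cdot\bar p=\frac12\tr(R|_W)=0$. Thus $M\subset M_{k,0}$. By Proposition \ref{PM}, the regular part of this hypersurface is minimal, with principal curvatures $0$ and $(\pm1\pm\delta)/\sqrt{1-\delta^2}$.

\emph{Case 2: $s>0$ and $g\le1$.} By \eqref{cmc}, the angle in $(0,\frac\pi2)$, if there is one, is constant. So Corollary \ref{C1} applies.

\emph{Case 3: $s>0$ and $g=\mu=2$.} We show that this is impossible. Write $P_1(tI+u)=t^2+t\,p_1(u)+p_2(u)$, with $p_j$ homogeneous of degree $j$. By \eqref{cmc}, there is a constant $\kappa_1$, independent of $W$, such that
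\[
2c+p_1=\kappa_1(c^2+cp_1+p_2)\quad\text{on }S^2 .
\]
Suppose that $\kappa_1\ne0$. The even part of this identity shows that $p_2$ is constant. The odd part gives $p_1=0$ or $\kappa_1c=1$. In the first case the two angles are constant, contrary to Lemma \ref{Lconst}. In the second case $p_2=c^2>0$, and the roots $t$ are not real at a zero of $p_1$, contrary to \eqref{PH}.

Hence $\kappa_1=0$ and $p_1=0$. The two angles then add up to $\frac\pi2$, so the two nonzero singular values of $B_w$ satisfy
\begin{equation}\label{prod1}
\sigma_1\sigma_2=1,\qquad\sigma_1\ne\sigma_2 .
\end{equation}
The forms $B_v$ make up a linear space of quadratic forms of rank at most two. By Bertini's theorem, either they all depend on the same two linear forms, or they have a common linear factor. In the first case $\sigma_1\sigma_2$ is the modulus of a holomorphic quadratic form in $w$. This cannot equal $|w|^2$ on $\cN_z\ominus\C z$, which has dimension $s+1\ge2$. So $B_v(x,x)=\ell_0(x)\ell_v(x)$, and the restrictions of the $\ell_v$ to $\mathcal D=\ker\ell_0$ take infinitely many directions.

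It is classical that $X$ is then a scroll (cf.\ \cite{GH}), and we include the argument. For sections $x,x'$ of $\mathcal D$, differentiating $B_v(x',x')=0$ gives
\[
C_v(x,x',x')=-\ell_0(\nabla_xx')\,\ell_v(x').
\]
By Lemma \ref{Lpert}(1), the quadratic form $\ell_0(\nabla_xx)$ on $\mathcal D$ is divisible by a general $\ell_v$, so it vanishes. Then $C_v$ vanishes on $\mathcal D$, and so does $\ell_0(\nabla_xx')$. Hence the leaves of $\mathcal D$ are open in linear spaces of dimension $m/2$. They come from a holomorphic curve $\Pi(\tau)$ of maximal isotropic subspaces.

Let $\Theta(y,y')=\dot y\cdot y'$ be the associated skew form on $\Pi$. Then $\cN_z=\{v\in\Pi:\Theta(z,v)=0\}$. Extend $z$ and $w$ to holomorphic sections of $\Pi$ whose derivatives at the given point lie in $\bar\Pi$. Then
\[
|\dot z|=|\Theta(z,\cdot)|,\qquad B_w(\dot z,y)=\Theta(y,w)\ \ (y\in\Pi),\qquad B_w(\dot z,\dot z)=\ddot z\cdot w=(\nabla_\tau\Theta)(z,w).
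\]
Thus $\sigma_1\sigma_2=|\Theta(w,\cdot)|^2/|\Theta(z,\cdot)|^2$. By \eqref{prod1}, the Hermitian form $|\Theta(v,\cdot)|^2$ is a multiple of $|v|^2$ on each $W$, and hence on each hyperplane $\cN_z$ of $\Pi$. Two such hyperplanes meet, so the factor does not depend on $z$. Therefore $\Theta^*\Theta$ is scalar along the curve.

Since $\Theta$ is holomorphic, applying $\nabla_\tau$ shows that $\Theta^*\nabla_\tau\Theta$ is scalar. So $\nabla_\tau\Theta$ is a multiple of $\Theta$, and $B_w(\dot z,\dot z)=0$. This gives $\sigma_1=\sigma_2$, contrary to \eqref{prod1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $Q^m$ is Einstein, the scalar curvature of $M$ differs from $H^2-\tr S^2$ by a constant. This explains the parenthetical remark in the statement.

We must exclude an $\mathfrak A$-isotropic normal. Fix $W\in L$. By \eqref{pc}, $\tr S^2$ is a rational function of $u\in S^2$. It is regular where $P(cI+u)\ne0$, and it tends to infinity at the zeros of $P(cI+u)$. Being constant on an open set, it is constant wherever it is defined. So there are no such zeros.

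Consequently the real-linear map
\[
\Psi_{z,w}=\cos r\,D_z+\sin r\,\overline{D_w}\colon\ T\to E
\]
is invertible for every unitary frame $(z,w)$ of $W$. The loop of frames $(e^{i\varphi}z,e^{-i\varphi}w)$, $0\le\varphi\le2\pi$, lies in an orbit of $SU_2$, so it is contractible. Its image under $\Psi$ is the loop $e^{i\varphi}\Psi_{z,w}$. Hence the loop $e^{i\varphi}I_d$ is contractible in $GL^+_{2d}(\R)$. This happens only for even $d$, whereas $d=m-2$ is odd.
\end{proof}

\end{document}
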